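\documentclass[aps,prl,reprint,amsfonts,amssymb,amsmath]{revtex4-2}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\fp}{\mathrm{f.p.}\!\int}

\begin{document}

\title{Stabilizer R\'enyi Entropy Encodes Transmission and Fusion of Nontopological Defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the stabilizer R\'enyi entropy (SRE) of the critical Ising chain responds to a conformal defect of arbitrary energy transmission $T$. At R\'enyi index two, we rewrite the replicated theory in terms of three free fermions on which both the defect and the Pauli measurement act linearly. Conformal field theory then gives a universal term $\nu_2\ln L$ with $\nu_2=\arccos^2[(1-2T)/\sqrt2]/(2\pi^2)-9/32$. This coefficient increases strictly from $-1/4$ for open boundaries to zero for topological defects, the two cases known before. The SRE therefore measures $T$ and follows the continuous fusion rule of nontopological defects. A separate calculation at general index confirms the value and the slope at both ends. For topological defects, we also obtain the SRE exactly at every system size, which gives closed forms for constants that had been estimated numerically.
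\end{abstract}

\maketitle

Quantum resources allow universal data to be read from a many-body wave function. In a one-dimensional critical system, a basic property of a conformal defect is the fraction $T$ of incident energy that it transmits~\cite{QRW}. For free theories, the entanglement entropy across the defect contains a logarithm whose coefficient is a known function of $T$~\cite{SS,EP,PE}.

Nonstabilizerness, or magic, is a second such resource. It is quantified by the stabilizer R\'enyi entropy (SRE)~\cite{LOH}, which is a monotone for integer indices $\alpha\ge2$~\cite{LB}. At criticality, the sum over Pauli strings inserts a measurement line into a replicated conformal field theory (CFT), and this line fixes the universal terms~\cite{HOA,MHOA}. Hoshino and Ashida~\cite{HA} applied this picture to the two extreme kinds of Ising defects. They derived a term $-\frac14\ln L$ for open boundaries ($T=0$). For topological defects ($T=1$), they found a size-independent term and estimated it numerically. Exact lattice results have since been obtained for periodic chains, open chains, and intervals~\cite{RTR,KR,R,JN}, drawing on the Coulomb-gas description of participation entropies~\cite{SFMP,SMP,ZBM}.

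To our knowledge, the range $0<T<1$ has remained open, although it contains the generic Ising defect~\cite{OA}. The difficulty is that the two crossing lines are simple in different variables. The measurement line acts linearly on bosons, whereas the defect acts linearly on fermions. On the lattice, Pauli expectation values cease to be Cauchy determinants, so the Coulomb-gas solutions no longer apply.

In this Letter, we solve the problem at $\alpha=2$ by finding variables in which both lines are linear. We also obtain a closed form at $\alpha=1/2$, the leading dependence on $T$ near both ends for other indices, and the exact finite-size SRE for topological defects. The logarithmic coefficients are field-theoretical results that rest on the usual scaling hypothesis, stated below. The formulas for topological defects are exact lattice identities. No numerical simulation is used.

\textit{Many-body quantum magic with partially transmitting defects.---}
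For a pure state of $L$ qubits, the SRE is
\begin{equation}
M_\alpha=\frac{\ln\zeta_\alpha}{1-\alpha},\qquad
\zeta_\alpha=2^{-L}\sum_P|\langle P\rangle|^{2\alpha},
\end{equation}
where $P$ runs over Pauli strings. We consider the ground state of the ring
\begin{equation}
H=-\sum_{j=1}^L(\kappa_jZ_jZ_{j+1}+\lambda_jX_j),
\end{equation}
with $\kappa_j=\lambda_j=1$ outside a fixed finite region. This region acts as a conformal defect with
\begin{equation}\label{eq:b}
b=\prod_j\frac{\kappa_j}{\lambda_j},\qquad T=\frac{4b^2}{(1+b^2)^2}.
\end{equation}
The values $b=1$ and $b=-1$ give the identity and the $\mathbb Z_2$ defect $\eta$. The Oshikawa-Affleck list of Ising defects~\cite{OA} consists of this family, its fusion with the duality defect $\mathcal D$, and the factorizing defects.

Our main result is
\begin{align}
M_2&=m_2L+\nu_2(T)\ln L+O(1),\notag\\
\nu_2(T)&=\frac1{2\pi^2}\arccos^2\!\left(\frac{1-2T}{\sqrt2}\right)-\frac9{32},\label{eq:main}
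\end{align}
where $m_2=1-\ln2$ is the bulk density. For example, $b=\sqrt2-1$ gives $T=1/2$ and $\nu_2=-5/32$. Two consequences follow.
\begin{itemize}
\item[(I)] The logarithmic coefficient determines $T$. Within the Oshikawa-Affleck list, it vanishes only for topological defects and equals $-1/4$ only for totally reflecting ones.
\item[(II)] Two nearby defects $b_1$ and $b_2$ contribute the coefficient of the single defect $b_1b_2$, which is their fusion product~\cite{BBR}.
\end{itemize}

The scaling hypothesis is the one that underlies the corner analysis of Ref.~\cite{HA}. Far from their junction, the defect and the measurement line each take their scale-invariant form. The junction itself is expanded in scaling fields, and the lowest field allowed by the conservation laws dominates.

\textit{Free-fermion form of the replicated theory.---}
The Jordan-Wigner transformation turns Pauli strings into Majorana monomials. Wick's theorem then gives~\cite{OLH,RTR}
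\begin{equation}
\zeta_\alpha=2^{-L}\sum_{|S|=|S'|}|\det G_{S,S'}|^{2\alpha},
\end{equation}
where $G$ is the correlation matrix between odd and even Majorana sites. We label a site by its distance from the defect and by its side $\epsilon=\pm$. For odd $m$ and even $l$ with $1\ll m,l\ll L$, and up to signs of rows and columns,
\begin{equation}\label{eq:G}
G_{ml}=\frac2\pi\left[\frac1{m-l}+\frac{\vec n\cdot\vec\sigma}{m+l}\right]
=\frac{4\sqrt{ml}}{\pi}\,\frac{(u/v)^{\vec n\cdot\vec\sigma/4}}{u-v}
\end{equation}
(see Supplemental Material). Here $u=m^2$, $v=l^2$, the Pauli matrices $\vec\sigma$ act on the side index, and
\begin{equation}
\vec n=(t,0,r),\qquad t=\sqrt T,\qquad r^2=1-T .
\end{equation}
The last fraction in Eq.~\eqref{eq:G} is the propagator of a doublet of chiral complex fermions $\Psi_\epsilon(u)$ with a twist field at $u=0$. The twist rotates the doublet by $\pi$ about $\vec n$. With $N=2\alpha$ replicas, its weight is $N/16$ for every $T$.

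For $N=4$, define $V_\epsilon=\Psi^1_\epsilon\Psi^2_\epsilon\Psi^3_\epsilon\Psi^4_\epsilon$. The fourth power of a minor of $G$ is a correlator of $V$ and $V^\dagger$. Since $V_\epsilon(u)^2=0$, the sum over all minors is the expectation value of
\begin{equation}\label{eq:line}
\prod_{m\ \mathrm{odd}}e^{w_m(V_++V_-)(m^2)}\prod_{l\ \mathrm{even}}e^{w_l(V_+^\dagger+V_-^\dagger)(l^2)},
\end{equation}
with $w_m=(4m/\pi)^2$. This is the measurement line. It runs along the positive $u$ axis and ends on the twist field.

We now refermionize the replicas in pairs, using the $SO(8)$ triality familiar from impurity problems~\cite{ML}. In the eigenbasis of $\vec n\cdot\vec\sigma$, write $\Psi^a_{\uparrow,\downarrow}=e^{i\phi^a_{\uparrow,\downarrow}}$ and introduce the orthonormal bosons
\begin{align}
\varphi_c&=\tfrac12(\phi^1_\uparrow+\phi^1_\downarrow+\phi^2_\uparrow+\phi^2_\downarrow),\notag\\
\varphi_{s,f}&=\tfrac12[\phi^1_\uparrow-\phi^1_\downarrow\pm(\phi^2_\uparrow-\phi^2_\downarrow)].
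\end{align}
Up to Klein factors, the triplet components of $\Psi^1\Psi^2$ are $e^{i\varphi_c}(e^{i\varphi_s},\sqrt2\cos\varphi_f,e^{-i\varphi_s})$. The three fields in parentheses are the spherical components of a vector $\vec a$ of free Majorana fermions. The twist field of the two replicas is $e^{i\varphi_s/2}$. It leaves $\varphi_c$ alone and acts on $\vec a$ by the rotation
\begin{equation}\label{eq:U}
U=2\vec n\vec n^{\mathsf T}-1 .
\end{equation}
A real rotation about the $y$ axis takes us back to the side basis, where
\begin{equation}
\Psi^1_\pm\Psi^2_\pm=e^{i\varphi_c}a_\pm,\qquad a_\pm=(a_x\pm ia_y)/\sqrt2 ,
\end{equation}
up to signs. Replicas 3 and 4 give an identical copy $(\varphi_c',\vec a')$. All signs, including those from Klein factors, therefore occur twice and cancel.

With $K^\pm=e^{\pm i(\varphi_c+\varphi'_c)}$, we thus have $V_\pm=K^+\,ia_\pm a'_\pm$ and $V^\dagger_\pm=K^-\,ia_\mp a'_\mp$. Introducing three complex fermions $\vec\xi=(\vec a+i\vec a')/\sqrt2$, we obtain
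\begin{gather}
V_++V_-=K^+J,\qquad V_+^\dagger+V_-^\dagger=K^-J,\notag\\
J=\xi_x^\dagger\xi_x-\xi_y^\dagger\xi_y .\label{eq:KJ}
\end{gather}
This identity is the key step. The defect acts only on $\vec\xi$, through the matrix $U$, while the measurement line involves $\vec\xi$ only through the single Abelian current $J$.

The action of the line on $\vec\xi$ can consequently be computed on the lattice as a determinant. We show in End Matter that a closed line enclosing a $J$ charge $j_0$ acts in the scaling limit as
\begin{equation}\label{eq:cos}
\cos(\pi j_0/2)=\tfrac12\left(e^{i\pi j_0/2}+e^{-i\pi j_0/2}\right),
\end{equation}
independently of the positions of the charges. It is therefore a sum of two symmetry lines, which multiply $(\xi_x,\xi_y,\xi_z)$ by
\begin{equation}\label{eq:R}
R=\mathrm{diag}(i,-i,1)\quad\text{or}\quad R^* .
\end{equation}

\textit{Partially transmitting defects in the Ising CFT.---}
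A fermion that encircles the junction is multiplied by $RU$ or by its complex conjugate. The junction is thus a free-fermion twist field, and the two choices have equal weight.

By Eqs.~\eqref{eq:U} and \eqref{eq:R}, $\xi_y$ is an eigenvector of $RU$ with eigenvalue $i$. On $(\xi_x,\xi_z)$, the matrix is
\begin{equation}
\begin{pmatrix}i(2T-1)&2itr\\2tr&1-2T\end{pmatrix},
\end{equation}
with determinant $-i$ and trace $\sqrt2(1-2T)e^{-i\pi/4}$. Its eigenvalues are $e^{-i\pi/4\pm i\omega}$, where
\begin{equation}
\cos\omega=\frac{1-2T}{\sqrt2},\qquad \frac\pi4\le\omega\le\frac{3\pi}4 .
\end{equation}

A complex fermion with monodromy $e^{2\pi iq}$ has twist fields of charge $q+k$ and weight $(q+k)^2/2$, with $k\in\mathbb Z$. The original twist $e^{i(\varphi_s+\varphi_s')/2}$ carries $\xi$ charges $(\frac12,-\frac12,0)$ in the eigenbasis of rotations about $\vec n$. The line conserves the total $\xi$ number, so the three charges of the junction must also sum to zero. The lowest solution is
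\begin{equation}\label{eq:q}
(q_1,q_2,q_3)=\left(\frac14,\ -\frac18+\frac\omega{2\pi},\ -\frac18-\frac\omega{2\pi}\right).
\end{equation}
It is the unique minimum because all differences $|q_i-q_j|$ are at most $3/4$. Its weight is
\begin{equation}
h_\xi=\frac12\sum_iq_i^2=\frac3{64}+\frac{\omega^2}{4\pi^2}.
\end{equation}
The boson in $K^\pm$ does not feel the defect and adds a weight $h_K$ independent of $T$. The measurement line reverses the sign of this boson, as discussed below, so $h_K=1/16$ is the usual Dirichlet-Neumann weight.

The coordinate $u$ ranges from $1$ to order $L^2$, and expectation values are normalized with the original twist present. A junction of total weight $h$ therefore contributes $L^{-2(h-N/16)}$ to $\zeta_\alpha$. The coefficient of $\ln L$ in $M_\alpha$ is
\begin{equation}\label{eq:nuh}
\nu_\alpha=\frac{2}{\alpha-1}\left(h-\frac N{16}\right).
\end{equation}
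Setting $N=4$ and $h=h_\xi+1/16$ gives Eq.~\eqref{eq:main}.

No parameter has been adjusted, and the known values $\nu_2(0)=-1/4$ and $\nu_2(1)=0$ both follow. The next charge assignments lie at least $1/4$ higher in weight than Eq.~\eqref{eq:q}. Finite-size corrections can thus decay as slowly as $L^{-1/2}$, which a numerical test should take into account.

\textit{Other R\'enyi indices.---}
For integer $N<8$, the sum over Pauli strings is a Coulomb gas in its conducting phase. In our chiral description, it reverses the boson $N^{-1/2}\sum_a\phi^a_\epsilon$ on each side and leaves the remaining $SU(N)_1$ fields unchanged. This is the boundary condition $\Gamma_1$ of Refs.~\cite{HOA,HA}; for its range of stability, see Refs.~\cite{SMP,RTR}. Second-order perturbation theory in this description gives (see Supplemental Material)
\begin{align}
\nu_\alpha&\simeq-\frac{\alpha+1}{2\pi^2}\,B\!\left(\frac12,\frac1\alpha\right)(1-T)&&(T\to1),\label{eq:near1}\\
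\nu_\alpha&\simeq-\frac14+\frac1{2\pi^2}\,B\!\left(\frac12,1-\frac1\alpha\right)T&&(T\to0),\label{eq:near0}
\end{align}
where $B$ is the beta function. The first line holds for $\alpha\ne1$ and the second for $\alpha>1$.

At $\alpha=2$, these give the slopes $\nu_2'(1)=3/(2\pi)$ and $\nu_2'(0)=1/(2\pi)$. Equation~\eqref{eq:main} gives $\nu_2'=\sqrt2\,\omega/(\pi^2\sin\omega)$, which reproduces both. This check uses neither the refermionization nor Eq.~\eqref{eq:cos}.

The case $N=1$ can be solved for all $T$. For positive couplings, the minors of $G$ are ground-state amplitudes of an XX chain~\cite{RTR}. Their signs are fixed by the Perron-Frobenius theorem, so the line is the same operator for all $T>0$. It reverses the charge boson of the doublet, contributing $1/16$. It also rotates the $SU(2)_1$ currents by $\pi$ about a fixed axis $\vec e$ in the $xy$ plane. The product with the twist has eigenvalues $e^{\pm2\pi iq}$, where $\cos2\pi q=\vec e\cdot\vec n$, and has weight $q^2$. Equation~\eqref{eq:nuh} gives $\nu_{1/2}=-4q^2$. The absence of a logarithm at $T=1$ fixes $\vec e=(1,0,0)$, so
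\begin{equation}\label{eq:half}
\nu_{1/2}(T)=-\frac1{\pi^2}\arccos^2\sqrt T .
\end{equation}
This again equals $-1/4$ at $T=0$ and agrees with Eq.~\eqref{eq:near1}.

\textit{Fusion of nontopological defects.---}
The parameter $b$ in Eq.~\eqref{eq:b} is multiplicative, which gives property (II). More generally, consider two defects at a distance $1\ll d\ll L$. They form separate junctions at scales below $d$ and a single junction above it. Hence
\begin{align}
M_2={}&m_2L+[\nu_2(T_1)+\nu_2(T_2)]\ln d\notag\\
&+\nu_2(T_{12})\ln(L/d)+O(1),
\end{align}
where $T_{12}$ is the transmission for $b_1b_2$. For $b_2=1/b_1$, each defect alone produces a term in $\ln L$, but the pair produces none.

A duality defect fused with $b$ can be moved far away by Clifford gates, without changing the SRE~\cite{HA,SSS}. There it contributes no logarithm, as Eq.~\eqref{eq:D} below confirms. Equation~\eqref{eq:main} therefore holds for the second continuous family as well. Together with the result of Ref.~\cite{HA} for factorizing defects, this covers the whole list, and property (I) follows because $\omega$ increases strictly with $T$.

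Property (I) settles a question raised by the defect search of Ref.~\cite{HA}. There, a measured coefficient near $-1/4$ was left with two explanations: a factorizing defect, or a partially transmitting defect with the same exponent. No defect in the list realizes the second.

\textit{Topological defects in the Ising chain.---}
At $T=1$, the information moves to the constant in $M_2=m_2L-c_2+o(1)$. Without a defect, $\zeta_2^1=(2L-1)!!/L^L$~\cite{SFMP,RTR}. For the $\eta$ defect, we prove in the Supplemental Material that
\begin{equation}\label{eq:eta}
\zeta_2^\eta=\frac{(3L-2)\,(2L-3)!!}{L^L}
\end{equation}
for every $L\ge2$. Thus $c_2^\eta=\ln(3/\sqrt2)\approx0.752$, to be compared with the finite-size estimate $0.755(1)$ of Ref.~\cite{HA}.

The duality-twisted Hamiltonian is
\begin{equation}
H_{\mathcal D}=-\sum_{j=2}^L(Z_{j-1}Z_j+X_j)-Z_LX_1 .
\end{equation}
It commutes with $Q=Y_1X_2\cdots X_L$ and has two ground states. For any pure ground state with $\mu=\langle Q\rangle$, we prove
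\begin{equation}\label{eq:D}
\zeta_2^{\mathcal D}=\frac{(2L-3)!!}{(L-\frac12)^{L-1}}\;\frac{7-6\mu^2+7\mu^4}{8}.
\end{equation}
The first factor is asymptotic to $e^{-m_2(L-1/2)}$, in line with the known effective length $L-\frac12$ of this chain~\cite{Grimm}. Every real ground state has $\mu=0$, and then
\begin{equation}
c_2^{\mathcal D}=\tfrac12(1-\ln2)+\ln\tfrac78\approx0.0199 .
\end{equation}
This matches the estimate $0.020(3)$ of Ref.~\cite{HA}. That number therefore contains half a site of the nonuniversal density $m_2$. The remainder depends on the state: it is $\ln\frac78$ for real ground states and zero for eigenstates of $Q$.

\textit{Discussion.---}
Open boundaries and topological defects are the two ends of one curve, Eq.~\eqref{eq:main}. Along this curve, the SRE of the whole state measures the transmission without any choice of subsystem or knowledge of the defect's position. By the mapping of Ref.~\cite{RTR}, Eqs.~\eqref{eq:main} and \eqref{eq:half} also give the logarithmic terms in the participation entropies of the half-filled XX chain with a bond impurity.

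Three problems remain open. We have not proved the scaling hypothesis for the junction, although the determinant in End Matter may be a starting point. We have no closed form in $T$ at other indices, where the pairing of replicas used here is unavailable. Finally, the marginal index $\alpha=4$ needs a separate treatment.

\onecolumngrid
\begin{center}\textbf{\Large End Matter}\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

\textit{Action of the measurement line in the lattice model.---}
We derive Eq.~\eqref{eq:cos}. The line is defined locally, so we may evaluate it on a closed contour without a twist. Replace the two sides by two uniform rings, each with $\Lambda=2L$ Majorana sites at $z_m=e^{2\pi im/\Lambda}$. Up to phases of rows and columns, $G_{ml}=2/[L(z_m-z_l)]$. The line is then Eq.~\eqref{eq:line} with operators at $z_m$ and weights $w_m=(2z_m/L)^2$.

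Insert any neutral product of the fields $\vec\xi$ and $\vec\xi^\dagger$ at fixed points $y_a$ off the unit circle, with $J$ charges $e_a\in\{0,\pm1\}$. Write $J=i\sqrt2\,\partial\phi_J$. By Wick's theorem for $\phi_J$, the insertions replace $J$ in the line by $J+j$, where
\begin{equation}
j(z)=\sum_a\frac{e_a}{z-y_a},\qquad j_0=\oint_{|z|=1}\frac{dz}{2\pi i}\,j(z).
\end{equation}
The line thus multiplies the free correlator by a functional $D[j]$. We show that $D[j]/D[0]\to\cos(\pi j_0/2)$ as $L\to\infty$.

First, we exchange particles and holes on the even sites. Expand the insertions in components of definite spin along $z$. Each term multiplies $V_\epsilon(z)$ by $F(z)^\epsilon$ and $V_\epsilon^\dagger(z)$ by $F(z)^{-\epsilon}$, with $F$ rational. On one ring, let $A$ consist of the odd sites that carry $V$ and the even sites that do not carry $V^\dagger$. The even sites are the zeros of $p(z)=z^L-1$. The Coulomb weight is therefore a constant times $\Delta(A)^4$, where $\Delta$ is the Vandermonde product, times one factor for each site of $A$:
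\begin{equation}
\frac{w_m}{p(z_m)^4}=\frac{z_m^2}{\Lambda^2}\quad(m\text{ odd}),\qquad
\frac1{w_m\,p'(z_m)^4}=\frac{z_m^2}{\Lambda^2}\quad(m\text{ even}).
\end{equation}
Each site of $A$ also carries $F^\epsilon$, and the leftover factor $\prod_{l\,\mathrm{even}}F(z_l)^{-\epsilon}$ cancels between the rings. Neutrality requires $\Lambda$ particles in total. By Eq.~\eqref{eq:KJ},
\begin{equation}
D[j]\propto\Big\langle\Big[\sum_mz_m^2\,K^+(z_m)\,(J+j)(z_m)\Big]^\Lambda\Big\rangle ,
\end{equation}
with the $K$ charge absorbed at infinity.

Second, we evaluate this correlator. Write $K^+=e^{i\sqrt2\varphi}$ and introduce the free fermions $\chi_{1,2}=e^{i(\varphi\pm\phi_J)/\sqrt2}$. Then
\begin{equation}
K^+(J+j)=\partial\chi_1\,\chi_2-\chi_1\,\partial\chi_2+j\,\chi_1\chi_2 .
\end{equation}
The $\Lambda$-point function of each $\chi$ is the determinant of the monomials $z^0,\dots,z^{\Lambda-1}$. The Cauchy-Binet formula gives
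\begin{equation}
D[j]\propto\det_{0\le a,a'<\Lambda}\sum_mz_m^{a+a'+1}\,[a-a'+z_mj(z_m)]\ \propto\ \det(2\hat k+\hat f).
\end{equation}
In the last step, we set $k=a-(\Lambda-1)/2$ and $k'=(\Lambda-1)/2-a'$. The matrix $\hat k$ is diagonal, with half-integer entries $|k|<\Lambda/2$, and $\hat f_{kk'}=\Lambda^{-1}\sum_mz_m^{k-k'}f(z_m)$ with $f(z)=zj(z)$.

Third, we take $\Lambda\to\infty$. Split $f=j_0+\tilde f$, where $\tilde f$ has zero mean, and treat $j_0$ for the moment as a generic complex number. Then
\begin{equation}
\frac{D[j]}{D[0]}=\prod_{0<k<\Lambda/2}\left(1-\frac{j_0^2}{4k^2}\right)\det(1+C_\Lambda),\qquad C_\Lambda=(2\hat k+j_0)^{-1}\hat{\tilde f}.
\end{equation}
The product tends to $\cos(\pi j_0/2)$. The Fourier coefficients of $\tilde f$ decay exponentially. Hence $\Tr C_\Lambda\to0$, and $C_\Lambda$ converges in Hilbert-Schmidt norm to the corresponding operator $C$ on antiperiodic functions on the circle.

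The regularized determinant $\det_2(1+C)=\prod_i(1+c_i)e^{-c_i}$, taken over the eigenvalues $c_i$ of $C$, is continuous in this norm~\cite{Simon}. A nonzero eigenvalue $c$ would give an antiperiodic solution of the first-order equation $(2\hat k+j_0-\tilde f/c)\psi=0$. The monodromy of this equation is $e^{\pm i\pi j_0}$ for every $c$, so no such solution exists. Therefore $\det(1+C_\Lambda)\to1$. The convergence is locally uniform away from odd integers $j_0$, and the maximum principle extends it to these points. This proves Eq.~\eqref{eq:cos}.

\clearpage
\begin{center}\textbf{\large Supplemental Material}\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

We derive the correlation matrix~\eqref{eq:G}, the expansions~\eqref{eq:near1} and \eqref{eq:near0}, and the exact formulas~\eqref{eq:eta} and \eqref{eq:D}.

\subsection{Correlation matrix near the defect}

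The Majorana chain has hoppings $t_m$ that alternate between the fields $\lambda_j$ and the bonds $\kappa_j$. Let $\mathsf h$ be the real symmetric matrix with $\mathsf h_{m,m+1}=t_m$. Up to signs of rows and columns, $G$ is the odd-even block of $\sgn\mathsf h$. On the uniform infinite chain, its entries are $g(m-l)$, where $g(d)=2\sin(\pi d/2)/(\pi d)$.

Consider first a scale-free defect, similar to that of Ref.~\cite{PE}. Site $0$ couples to its two neighbors with strengths $\sqrt2\cos\theta$ and $\sqrt2\sin\theta$. The combination $(\cos\theta,\sin\theta)$ of the two sides then has the same hopping matrix as the reflection-even sector of the uniform chain. The orthogonal combination has that of the reflection-odd sector. Hence, exactly for $m,l>0$,
\begin{equation}
G_{ml}=g(m-l)+g(m+l)\,\vec n\cdot\vec\sigma,\qquad\vec n=(\sin2\theta,0,\cos2\theta).
\end{equation}
For odd $m$ and even $l$, both sines equal $(-1)^{(m-1)/2}(-1)^{l/2}$. Removing these signs gives Eq.~\eqref{eq:G}. Site $0$ itself only modifies the junction operator.

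For a general defect, the zero-energy equation $t_{m-1}\psi_{m-1}+t_m\psi_{m+1}=0$ rescales the amplitudes on the two sublattices by $b$ and $1/b$ across the defect. The low-energy scattering, and hence the long-distance form of $G$, is that of the scale-free defect with $\tan\theta=|b|^{\pm1}$. This gives $T=\sin^22\theta=4b^2/(1+b^2)^2$.

\subsection{Expansions near the topological and factorizing limits}

Short-distance power divergences cancel against the normalization, so we use finite-part integrals. An integration by parts gives
\begin{equation}\label{eq:int}
\int_{-\infty}^\infty\frac{dx}{\cosh^{2a}x}=B(\tfrac12,a),\qquad
\fp_{-\infty}^\infty\frac{dx}{\sinh^2x\,\cosh^{2a}x}=-2a\,B(\tfrac12,a)\qquad(a>0).
\end{equation}

\textit{Near $T=1$.---}
Unfold the two sides using $x=\pm\sqrt u$. Each replica is then one chiral fermion with propagator $1/(x-x')$, and the measurement line is the real axis. To first order in $r$, Eq.~\eqref{eq:G} adds $r/(|x|+|x'|)$ to the propagator when $xx'>0$, and nothing otherwise. This correction equals $r\int\frac{dy}{2\pi}[(x-iy)(x'+iy)]^{-1}$. Through second order, the rotation that tilts $\vec n$ is therefore the insertion
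\begin{equation}
\exp\left[\pm\frac r{2\pi}\int_{-\infty}^\infty dy\,O(y)\right],\qquad O(y)=\sum_{a=1}^N\Psi^{a\dagger}(iy)\Psi^a(-iy).
\end{equation}
For $y,y'>0$ and $s=\ln(y/y')$, Wick's theorem without the measurement line gives
\begin{equation}\label{eq:OO}
4yy'\langle O(y)O(-y')\rangle=N^2+\frac N{\sinh^2(s/2)},\qquad
4yy'\langle O(y)O(y')\rangle=-N^2+\frac N{\cosh^2(s/2)} .
\end{equation}
The finite-part integral of their sum over $s$ vanishes, so the normalization contributes no logarithm.

Each fermion carries charge $\pm1/\sqrt N$ under the total boson, and the line reverses the charges in the lower half-plane. The operator $O(y)$ then has net charge. Thus $\langle O(y)\rangle$ and $\langle O(y)O(y')\rangle$ vanish. In the first correlator of Eq.~\eqref{eq:OO}, the four Coulomb factors between the half-planes are inverted. This multiplies it by $[4yy'/(y+y')^2]^{2/N}=\cosh^{-4/N}(s/2)$. Integrating over $1\ll y\ll L$ and using Eq.~\eqref{eq:int}, we find
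\begin{equation}
\delta\ln\zeta_\alpha=\frac{r^2\ln L}{16\pi^2}\,\fp ds\left[N^2+\frac N{\sinh^2(s/2)}\right]\cosh^{-4/N}\frac s2
=\frac{r^2}{8\pi^2}(N^2-4)\,B\!\left(\frac12,\frac2N\right)\ln L .
\end{equation}
Dividing by $1-\alpha$ gives Eq.~\eqref{eq:near1}.

\textit{Near $T=0$.---}
At $T=0$, the two total bosons are twisted and the $SU(N)_1$ fields are in their vacuum. Thus $h=1/8$, and Eq.~\eqref{eq:nuh} gives $\nu_\alpha=-1/4$.

Tilting $\vec n$ multiplies the twist by a rotation about $y$ through $\delta\simeq2\sqrt T$. This rotation is generated by $I^\pm=\sum_a\Psi_\pm^{a\dagger}\Psi^a_\mp$. For $N\ge3$, the $SU(N)$ symmetry of each side forces $\langle I^+\rangle=\langle I^+I^+\rangle=0$. On the cylinder $s=\ln u$, the weight therefore shifts by
\begin{equation}
\delta h=-\frac{\delta^2}{16\pi^2}\,\fp ds\,\langle I^+(s)I^-(0)\rangle .
\end{equation}
The normalization can be checked in the untwisted theory. There the correlator is $N/[4\sinh^2(s/2)]$, and the formula returns the exact weight $N\delta^2/(16\pi^2)$. At the junction, the $SU(N)_1$ fields and the twisted bosons give
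\begin{equation}
\langle I^+(s)I^-(0)\rangle=N\left|2\sinh\frac s2\right|^{-2+2/N}\left|4\tanh\frac s4\right|^{-2/N}=\frac{N\cosh^{4/N}(s/4)}{4\sinh^2(s/2)} .
\end{equation}
Equation~\eqref{eq:int} with $x=s/4$ and $a=1-2/N$ yields $\delta h=(\alpha-1)\,T\,B(\frac12,1-\frac1\alpha)/(4\pi^2)$. Inserting this into Eq.~\eqref{eq:nuh} gives Eq.~\eqref{eq:near0}.

\subsection{Exact SRE with the $\mathbb Z_2$ defect}

Let $\Lambda=2L$ and $z_m=e^{2\pi im/\Lambda}$. Up to signs, the minors of $G$ are $2^{L/2}$ times the maximal minors of $2^{-1/2}\binom{G}{1}$. The latter are the amplitudes $\Phi(A)$ of a Slater determinant on $L$-element sets $A$ of sites~\cite{RTR}. Without a defect, its orbitals are $z^k/\sqrt\Lambda$ with $k=-(L-1)/2,\dots,(L-1)/2$, so $|\Phi_1(A)|\propto|\Delta(A)|$.

With the $\eta$ defect, the ground state is a vacuum of the Ramond sector, which has one Majorana zero mode on each sublattice. The orbitals are $z^k/\sqrt\Lambda$ with $k=-L/2+1,\dots,L/2-1$, together with the equal-weight combination of the zero modes, $(e^{\pm i\pi/4}z^{L/2}+\mathrm{c.c.})/\sqrt{2\Lambda}$. Expanding in the last orbital gives two Vandermonde determinants that differ by the factor $e^{i\Theta}=\prod_{m\in A}z_m$. Hence
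\begin{equation}
|\Phi_\eta(A)|^2=|\Phi_1(A)|^2(1\pm\sin\Theta).
\end{equation}
Let $\mathbb E$ denote the average with weight $|\Phi_1|^4$. Translation by one site sends $\Theta$ to $\Theta+\pi$, so $\mathbb E\sin\Theta=0$ and $\zeta_2^\eta/\zeta_2^1=\frac32-\frac12\mathbb E\cos2\Theta$.

De Bruijn's formula~\cite{dB}, applied to the confluent Vandermonde determinant, states that
\begin{equation}
\sum_A|\Delta(A)|^4\prod_{m\in A}W(z_m)=\Pf\Big[(k'-k)\sum_mW(z_m)z_m^{k+k'}\Big],
\end{equation}
where $k,k'$ are half-integers of modulus less than $L$. For $W=1$, the index $k$ pairs with $-k$, giving $\Lambda^L(2L-1)!!$. For $W=z^2$, the two largest indices pair with each other, and every other $k$ pairs with $-2-k$, giving $\Lambda^L(2L-3)!!$. Both pairings are noncrossing and have positive sign. Thus $\mathbb Ee^{2i\Theta}=1/(2L-1)$ and $\zeta_2^\eta/\zeta_2^1=(3L-2)/(2L-1)$, which proves Eq.~\eqref{eq:eta}.

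\subsection{Exact SRE with the duality defect}

\textit{Eigenstates of $Q$.---}
Now let $\Lambda=2L-1$. The $\Lambda$ terms of $H_{\mathcal D}$ form a ring in which neighbors anticommute. They generate all Pauli strings that commute with $Q$, and their product is proportional to $Q$. In each sector $Q=\pm1$, they can be represented as $i\gamma_m\gamma_{m+1}$, with a common sign, on a periodic ring of $\Lambda$ Majorana operators. Each even monomial then represents two strings, $P$ and $QP$.

Each sector has $L-1$ nonzero modes and a unique ground state $\psi_\pm$. We may take $\psi_-=\psi_+^*$, because $H_{\mathcal D}$ is real and $Q$ is imaginary. Up to a global sign, the covariance matrix is
\begin{equation}
\frac2\Lambda\sum_{p=1}^{L-1}\sin\frac{2\pi p(m-m')}\Lambda=-\frac1\Lambda\,a(\vartheta_m-\vartheta_{m'}),\qquad
a(\vartheta)=\tan\frac\vartheta2,\quad\vartheta_m=\frac{2\pi Lm}\Lambda .
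\end{equation}
Modulo $2\pi$, the angles $\vartheta_m$ run over all multiples of $2\pi/\Lambda$. Schur's identity $\Pf[a(\vartheta_i-\vartheta_j)]=\prod_{i<j}a(\vartheta_i-\vartheta_j)$ gives
\begin{equation}
\zeta_2(\psi_\pm)=2^{-L}\left[\Sigma(\Lambda^{-2})+\Sigma(-\Lambda^{-2})\right],\qquad
\Sigma(y)=\sum_Sy^{|S|}\prod_{i<j\in S}a(\vartheta_i-\vartheta_j)^4,
\end{equation}
where $S$ runs over all sets of sites.

Apply Schur's identity again with each point doubled, and let the two copies merge. The product in $\Sigma$ becomes $2^{|S|}\Pf\mathcal K_S$, where $\mathcal K$ has blocks $\left(\begin{smallmatrix}-a''&a'\\-a'&a\end{smallmatrix}\right)(\vartheta_i-\vartheta_j)$. Hence $\Sigma(y)=\Pf(\mathcal J+2y\mathcal K)$, where $\mathcal J$ is block diagonal with blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

The discrete Fourier transforms follow by Abel summation of $a(\vartheta)=i\sum_p(-1)^p\sgn(p)e^{ip\vartheta}$ over residue classes modulo $\Lambda$. For $0<p<\Lambda$, they are
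\begin{equation}
\widehat a=i(-1)^p\Lambda,\qquad\widehat{a'}=(-1)^p\Lambda(\Lambda/2-p),\qquad\widehat{a''}=i(-1)^p\Lambda\,p(\Lambda-p).
\end{equation}
At $p=0$, only $\widehat{a'}=\Lambda^2/2$ is nonzero. The block at momentum $p$ has determinant $(1+2y\widehat{a'})^2-4y^2\,\widehat a\,\widehat{a''}$, so
\begin{equation}
\Sigma(y)=(1+y\Lambda^2)\prod_{p=1}^{L-1}\left[1+2(-1)^py\Lambda(\Lambda-2p)+y^2\Lambda^4\right].
\end{equation}
This vanishes at $y=-\Lambda^{-2}$. At $y=\Lambda^{-2}$, the bracket equals $4p/\Lambda$ for odd $p$ and $4(\Lambda-p)/\Lambda$ for even $p$. Each of $1,3,\dots,\Lambda-2$ appears once, and therefore
\begin{equation}
\zeta_2(\psi_\pm)=\frac{(2L-3)!!}{(L-\frac12)^{L-1}}=:\zeta_* .
\end{equation}

\textit{Superpositions.---}
Let $\psi=x_+\psi_++x_-\psi_-$, so that $\mu=|x_+|^2-|x_-|^2$. For a string that commutes with $Q$, the expectation value is $\langle P\rangle_+$ if $P$ is real and $\mu\langle P\rangle_+$ if $P$ is imaginary. The map $P\to QP$ exchanges the two types and preserves $|\langle P\rangle_+|$. These strings contribute $\frac12(1+\mu^4)\zeta_*$.

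For a string that anticommutes with $Q$, the expectation value is $2\,\mathrm{Re}(x_-^*x_+v_P)$, where $v_P=\psi_+^{\mathsf T}P\psi_+$. Its fourth power involves three sums.

(i) Parseval's identity for the symplectic Fourier transform on Pauli strings gives $\sum_P|v_P|^4=\sum_P\langle P\rangle_+^2\langle P\rangle_-^2=2^L\zeta_*$.

(ii) The map $P\to iQP$ multiplies $v_P$ by $-i$. Hence $\sum_P|v_P|^2v_P^2=0$.

(iii) The sum $\sum_Pv_P^4$ has degree eight in $\psi_+$ and is invariant under real Clifford unitaries. It vanishes if such a unitary has $\psi_+$ as an eigenvector with eigenvalue $\tau$, where $\tau^8\neq1$. We use the twisted translation $\mathsf T$~\cite{SSS}, which is the defect move $\mathsf{CZ}_{1,2}\mathsf H_1$ followed by the cyclic shift $j\to j-1$. It advances the ring of terms by two steps. Its trace in the sector $Q=1$ is therefore
\begin{equation}
\tfrac12\left[\Tr\mathsf T-i\Tr(iQ\mathsf T)\right]=\tau\prod_{p=1}^{L-1}\left(1+e^{\pm4\pi ip/\Lambda}\right)=\pm\,\tau\,e^{\pm2\pi i(\Lambda^2-1)/(8\Lambda)} .
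\end{equation}
Both $\mathsf T$ and $iQ\mathsf T$ are real Clifford unitaries. The square of each trace is a character sum over the Pauli strings fixed up to sign, so it is zero or a power of two. The right side has unit modulus, so the two squares are $(4,0)$, $(2,2)$, or $(0,4)$. The left side is thus an eighth root of unity, and $\tau^8=e^{\pm2\pi i/\Lambda}\ne1$.

Only (i) survives, and the anticommuting strings contribute $6|x_+x_-|^4\zeta_*=\frac38(1-\mu^2)^2\zeta_*$. Adding the two contributions gives $\zeta_*(7-6\mu^2+7\mu^4)/8$, which proves Eq.~\eqref{eq:D}.

\end{document}
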